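\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\Mt}{\widetilde{\sM}^4_{15,16}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Curves of genus 15 and matrix factorizations:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreyer proved, using computer algebra, that the moduli space of curves of genus $15$ with a $g^4_{16}$ is birational to a component of a moduli space of matrix factorizations of cubic forms. This note gives a short proof without a computer. We write the factorization as a block matrix built from the syzygies of the curve. The only example we need is a union of four rational normal quartics through six points.
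\end{abstract}

\section*{Introduction}

We work over $\CC$. The space $\sM_g$ is unirational up to genus $14$ (see \cite{V}), rationally connected in genus $15$ \cite{BV}, and uniruled in genus $16$ \cite{FV}. Schreyer \cite{Sch} approached genus $15$ through models of degree $16$ in $\PP^4$, whose Brill--Noether number is zero. The space
$$
\sW=\{(C,L)\mid C\in\sM_{15},\ L\in W^4_{16}(C)\}
$$
has exactly one irreducible component $\Mt$ dominating $\sM_{15}$ \cite{EH}. Our purpose is to give a simpler proof of the main theorem of \cite{Sch}.

\begin{theorem}[Schreyer]\label{main}
Consider the moduli space of matrix factorizations
$$
\psi\colon\sO^{18}(-3)\to\sO^{15}(-1)\oplus\sO^3(-2),\qquad
\varphi\colon\sO^{15}(-1)\oplus\sO^3(-2)\to\sO^{18}
$$
of cubic forms on $\PP^4$. One of its components is birational to $\Mt$.
\end{theorem}

The proof in \cite{Sch} recovers a curve $C$ from a monad of vector bundles on a smooth cubic threefold containing it. Schreyer and Tanturri \cite{ST} extended this to other curves on smooth hypersurfaces. To know that the general $C$ lies on a unique cubic, and that this cubic is smooth, Schreyer constructs a module on an auxiliary curve of genus $10$ and checks an example over a finite field with \texttt{Macaulay2}.

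Our argument uses no monad and does not need the cubic to be smooth. Besides classical Brill--Noether theory, its only geometric input is the following.

\begin{theorem}\label{cubic}
For a general point $(C,L)\in\Mt$, the curve $C$ embedded by $|L|$ lies on exactly one cubic threefold.
\end{theorem}

This is a known case of the maximal rank conjecture. See Jensen and Payne \cite{JP}, who also credit earlier work of Ballico, and Larson \cite{L}. We do not use these papers, because there is a direct reason. A cubic containing four general rational normal quartics through the same six points is singular at those points. The cubic forms singular there make up a vector space of dimension $5$, each quartic imposes one further condition, and $5-4=1$.

The correspondence itself is Schreyer's, and we obtain the same component as he does. The use of the Petri map in Proposition \ref{betti}, and the observation that a submatrix of $\psi$ presents the canonical module, also come from \cite{Sch}. Our block matrices are an explicit form of Shamash's construction \cite{Sh}. Attaching $(r+2)$-secant rational normal curves in $\PP^r$ goes back to Sernesi \cite{Se}, and the system of cubics singular at six points is classical (see \cite{HT}). What we add is the choice of the same six points for all four quartics, and the flatness argument of Section \ref{deformations}, which replaces the monad. The further results of \cite{Sch}, such as the smoothness of the cubic and the uniruledness of $\Mt$, are neither used nor reproved.

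\section{Matrix factorizations}\label{MF}

Let $S=\CC[x_0,\dots,x_4]$. In matrix equations we write $f$ for $f$ times an identity matrix. A \emph{matrix factorization} \cite{E} of a form $f\neq0$ is a pair of square matrices with $\psi\varphi=\varphi\psi=f$. Either equation implies the other, and $\varphi=f\psi^{-1}$.

Let $Z$ be the reduced quasi-affine scheme of triples $(f,\varphi,\psi)$ of the type in Theorem \ref{main}. We call its points \emph{factorizations}. Two are \emph{isomorphic} if they differ by automorphisms of $\sO^{18}$ and of $\sO^{15}(-1)\oplus\sO^3(-2)$ and a rescaling $(\lambda f,\lambda\varphi,\psi)$. These operations and the linear changes of coordinates on $\PP^4$ generate a connected algebraic group $G$, and the moduli space in Theorem \ref{main} is the quotient of $Z$ by $G$. Since $G$ is connected, it preserves each irreducible component $Z_0$ of $Z$. The corresponding component of the moduli space has function field $\CC(Z_0)^G$; by Rosenlicht's theorem \cite{R}, this is the function field of the geometric quotient of a dense open subset of $Z_0$.

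The first $15$ rows of $\psi$ are quadratic and the last three are linear. Let $\kappa$ be the block diagonal $3\times15$ matrix with three blocks $(x_0\ \cdots\ x_4)$. Its columns are a basis of the space of linear vectors of length $3$, and it has rank $3$ at every point of $\PP^4$. A factorization is in \emph{block form} if
\begin{equation}\label{block}
\psi=\begin{pmatrix}P&Q\\ \kappa&0\end{pmatrix},\qquad
\varphi=\begin{pmatrix}A&D\\ B&E\end{pmatrix},
\end{equation}
with rows and columns divided as $15+3$. Here $A,B$ are linear and $P,Q,D,E$ are quadratic. The equation $\psi\varphi=f$ says
\begin{equation}\label{eq1}
\kappa A=0,\qquad \kappa D=f,\qquad PA+QB=f,\qquad PD+QE=0,
\end{equation}
and $\varphi\psi=f$ includes
\begin{equation}\label{eq2}
AQ=0,\qquad BQ=f,\qquad AP+D\kappa=f.
\end{equation}

\section{Syzygies of a good curve}\label{syzygies}

Call a smooth connected curve $C\subset\PP^4$ of degree $16$ and genus $15$ \emph{good} if it lies on exactly one cubic, $h^0(\sO_C(1))=5$, and the Petri map
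$$
H^0(\sO_C(1))\otimes H^0(\omega_C(-1))\to H^0(\omega_C)
$$
is bijective. A good curve lies on no quadric. Every smooth curve of this degree and genus lies on at least one cubic, as $h^0(\sO_C(3))=34<35$. So goodness is an open condition in flat families. We prove in Section \ref{construction} that the general point of $\Mt$ is good.

Fix a good curve $C$ with cubic equation $f$. Put $\Gamma=\bigoplus_nH^0(\sO_C(n))$ and $\Omega=\bigoplus_nH^0(\omega_C(n))$.

\begin{proposition}\label{betti}
The $S$-module $\Gamma$ has Betti table
\begin{center}
\begin{tabular}{c|cccc}
 &0&1&2&3\\ \hline
0&1&.&.&.\\
1&.&.&.&.\\
2&3&16&15&.\\
3&.&.&.&3
\end{tabular}
\end{center}
and in suitable bases its minimal free resolution is
\begin{equation}\label{res}
S^3(-2)\oplus S
\xleftarrow{\left(\begin{smallmatrix}\kappa&0\\ c&f\end{smallmatrix}\right)}
S^{15}(-3)\oplus S(-3)
\xleftarrow{\left(\begin{smallmatrix}A\\ b\end{smallmatrix}\right)}
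S^{15}(-4)\xleftarrow{\ Q\ }S^3(-6)\leftarrow0 .
\end{equation}
For any such resolution, $\coker Q^t$ is a twist of $\Omega$, and the following sequence is exact:
\begin{equation}\label{short}
0\leftarrow I_C/(f)\xleftarrow{\ c\ }\ker\kappa\xleftarrow{\ A\ }S^{15}(-4)\xleftarrow{\ Q\ }S^3(-6)\leftarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
The module $\Gamma$ is Cohen--Macaulay of dimension $2$. So its minimal resolution $F_\bullet$ has length $3$, and $\Hom(F_\bullet,S(-5))$ is the minimal resolution of $\Omega$.

We have $\dim\Gamma_n=1,5,18,34$ for $n=0,1,2,3$, and $C$ lies on no quadric. Thus $\Gamma$ has one generator in degree $0$, none in degree $1$, three in degree $2$, and no relation of degree $\le2$. Hence the generators of $F_i$ have degree $\ge i+2$ for $i\ge1$.

Next, $\Omega_n=0$ for $n\le-2$, $\dim\Omega_{-1}=3$, and $S_1\otimes\Omega_{-1}\to\Omega_0$ is bijective. Thus $\Omega$ has three generators in degree $-1$, none in degree $0$, and no relation of degree $\le0$. Dualizing, the generators of $F_i$ have degree $\le i+2$ for $i\le2$, and $F_3=S^3(-6)$. Therefore $F_0=S^3(-2)\oplus S$, while $F_1$ and $F_2$ are generated in degrees $3$ and $4$. The rank of $F_1$ is $15+35-34=16$, and that of $F_2$ is $16+3-4=15$.

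The relations $(0,h)\in F_0$ are exactly those with $h\in I_C$. So the map from the $16$-dimensional space $(F_1)_3$ to the $15$-dimensional space $S^3(-2)_3$ has a one-dimensional kernel, given by $f$, and is onto. This gives the form \eqref{res}. The same description of the relations shows that $c$ maps $\ker\kappa$ onto $I_C/(f)$. If $\kappa v=0$ and $cv=-fs$, then $(v,s)$ is a syzygy, so $v\in\im A$. Finally, $cA=-fb$ shows that \eqref{short} is a complex and that $\ker A\subset\ker b$. Hence $\ker A=\im Q$.
\end{proof}

\begin{definition}
A factorization \emph{belongs to $C$} if it is isomorphic to one in block form whose $f$, $A$ and $Q$ are those of a resolution \eqref{res} of $\Gamma$.
\end{definition}

\begin{theorem}\label{corr}
Up to isomorphism, exactly one factorization belongs to a good curve $C$, and this factorization determines $C$.
\end{theorem}

\begin{proof}
\emph{Existence.} Choose a resolution \eqref{res}. Since $f\Gamma=0$, the three generators of $S^3(-2)$ multiplied by $f$ are relations. So there is a matrix $D$ with
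$$
\kappa D=f,\qquad cD\equiv0 \pmod f .
$$
The columns of $f-D\kappa$ are killed by $\kappa$, and by $c$ modulo $f$. By \eqref{short} we can write $f-D\kappa=AP$. Then
$$
A(f-PA)=D\kappa A=0,\qquad APD=fD-D\kappa D=0 .
$$
By \eqref{short} again, $f-PA=QB$ and $-PD=QE$ for some $B$ and $E$. These are the equations \eqref{eq1}.

\emph{Uniqueness.} Take any factorization \eqref{block} with $f,A,Q$ from a resolution \eqref{res}, and put $S_X=S/(f)$. We claim that
\begin{equation}\label{SX}
S_X^3(-2)\oplus S_X
\xleftarrow{\left(\begin{smallmatrix}\kappa\\ c\end{smallmatrix}\right)}
S_X^{15}(-3)\xleftarrow{(A\ D)}
S_X^{15}(-4)\oplus S_X^3(-5)\xleftarrow{\ \psi\ }S_X^{18}(-6)
\end{equation}
begins the minimal $S_X$-free resolution of $\Gamma$. The cokernel at the left is $\Gamma$. By \eqref{eq2} we have $cD\kappa=f(c+bP)$, so $cD\equiv0\pmod f$. With \eqref{eq1} and \eqref{eq2}, this shows that \eqref{SX} is a complex. If $\kappa v=fw$ and $cv\in(f)$, then $v-Dw\in\im A$ by \eqref{short}. This is exactness at the second term. For the third, let $Av_1+Dv_2=fw$. Subtracting $\psi(w,0)$ from $(v_1,v_2)$, we may assume $w=0$. Applying $\kappa$ gives $v_2=0$, and then $v_1\in\ker A=\im Q$. So $(v_1,v_2)\in\im\psi$, and the claim holds.

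Thus $\coker\psi$ is, up to twist, the second syzygy module of $\Gamma$ over $S_X$, and depends only on $C$. Since $\psi$ is the minimal $S$-free resolution of this module and $\varphi=f\psi^{-1}$, the factorization is unique up to isomorphism.

\emph{Recovering $C$.} The constant vectors killed by the three linear rows of $\psi$ span a subsheaf $\sO^3(-3)\subset\sO^{18}(-3)$, and isomorphisms of factorizations respect this subsheaf. On it $\psi$ is given by $Q$. Since $Q^t$ presents a twist of $\Omega$, the locus where $Q$ drops rank is $C$.
\end{proof}

By \eqref{SX}, our factorization is the periodic part of the $S_X$-resolution of $\Gamma$. It is therefore the one attached to $C$ in \cite{Sch}.

\section{Deformations}\label{deformations}

To obtain a whole component of $Z$, we must show that the curve moves along with every small deformation of its factorization. We use two standard facts about a noetherian local ring $(\Lambda,\gn)$, from \cite[Theorem 22.3 and the Corollary to Theorem 22.5]{M}. Let $\Lambda\to O$ be a local homomorphism of noetherian local rings.
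\begin{itemize}
\item[(F1)] A finite $O$-module $N$ is $\Lambda$-flat if and only if all the natural surjections $\gn^i/\gn^{i+1}\otimes N/\gn N\to\gn^iN/\gn^{i+1}N$ are injective.
\item[(F2)] If $O$ is $\Lambda$-flat and $g_1,\dots,g_n\in O$ reduce to a regular sequence in $O/\gn O$, then $O/(g_1,\dots,g_n)$ is $\Lambda$-flat.
\end{itemize}

\begin{proposition}\label{open}
Suppose that $z_0\in Z$ belongs to a good curve $C$. Then there are an open neighbourhood $U$ of $z_0$ and a flat family of good curves $C_z\subset\PP^4$, $z\in U$, such that each $z$ belongs to $C_z$.
\end{proposition}

\begin{proof}
We may assume that $z_0$ is in block form, with $f,A,Q$ from \eqref{res}. The linear rows of $\psi_z$ equal $\kappa N_z$ for a unique constant $15\times18$ matrix $N_z$, and $N_{z_0}=(1\ 0)$. So near $z_0$ a change of basis of $\sO^{18}$, depending regularly on $z$, puts every $z$ in block form. Let $(\Lambda,\gn)$ be the local ring of $Z$ at $z_0$, and $S_\Lambda=S\otimes\Lambda$. We obtain matrices $A_\Lambda,Q_\Lambda$ over $S_\Lambda$ that lift $A,Q$ and satisfy $\kappa A_\Lambda=0$ and $A_\Lambda Q_\Lambda=0$. Put $M_\Lambda=\coker Q_\Lambda^t$. Its reduction $M=M_\Lambda/\gn M_\Lambda$ is a twist of $\Omega$, so it is torsion free of rank one over $S/\gp$, where $\gp=I_C$.

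\emph{Step 1: $M_\Lambda$ is flat at the generic point of $C$.} Some partial derivative of $f$ is a nonzero quadric, and no quadric contains $C$. Hence $f\notin\gp^2S_\gp$. As $S_\gp$ is regular of dimension $3$, the module $(I_C/(f))_\gp$ is minimally generated by two elements. Also $(\ker\kappa)_\gp$ is a direct summand of $S_\gp^{15}$ of rank $12$. So by \eqref{short}, the matrix $A$ has rank $10$ modulo $\gp$. The matrix $Q$ has rank $2$ modulo $\gp$, since $M_\gp$ is the residue field of $S_\gp$.

Let $O$ be the localization of $S_\Lambda$ at the preimage of $\gp$, so that $O/\gn O=S_\gp$. Ten columns of $A_\Lambda^t$ are part of a basis of $O^{15}$, and $Q_\Lambda^t$ kills them. Hence $M_\Lambda\otimes O$ has a presentation with three generators and five relations. An invertible $2\times2$ minor removes two of each, leaving
$$
M_\Lambda\otimes O\cong O/(g_1,g_2,g_3).
$$
The images of $g_1,g_2,g_3$ generate the maximal ideal of $S_\gp$, so they form a regular sequence. By (F2), $M_\Lambda\otimes O$ is flat over $\Lambda$.

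\emph{Step 2: $M_\Lambda$ is flat.} The kernel of
$$
\gn^i/\gn^{i+1}\otimes M\to\gn^iM_\Lambda/\gn^{i+1}M_\Lambda
$$
vanishes after localizing at $\gp$, by Step 1 and (F1). It is a submodule of a direct sum of copies of $M$, which is torsion free over $S/\gp$. So the kernel is zero. By (F1) with $O=\Lambda$, every graded piece of $M_\Lambda$ is flat.

\emph{Step 3: the curves.} The transpose of \eqref{res} resolves $M$, and by flatness its syzygies lift. First, $b$ lifts to a row $b_\Lambda$ with $b_\Lambda Q_\Lambda=0$. By Nakayama's lemma, $b_\Lambda$ and the rows of $A_\Lambda$ generate all relations among the rows of $Q_\Lambda$. Then the second syzygy $cA+fb=0$ lifts to $c_\Lambda A_\Lambda+h_\Lambda b_\Lambda=0$. All lifts are taken homogeneous. On a neighbourhood $U$ of $z_0$ we now have a family of complexes
\begin{equation}\label{family}
S^3(-2)\oplus S
\xleftarrow{\left(\begin{smallmatrix}\kappa&0\\ c_z&h_z\end{smallmatrix}\right)}
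S^{15}(-3)\oplus S(-3)
\xleftarrow{\left(\begin{smallmatrix}A_z\\ b_z\end{smallmatrix}\right)}
S^{15}(-4)\xleftarrow{\ Q_z\ }S^3(-6)\leftarrow0 ,
\end{equation}
equal to \eqref{res} at $z_0$. Such a complex is a resolution if and only if the minors of size $4,12,3$ of its three maps generate ideals of codimension at least $1,2,3$ \cite{BE}. This is an open condition. So after shrinking $U$, the complexes resolve a flat family of modules $\Gamma_z$ of depth $2$.

Because $\kappa$ is surjective as a map of sheaves, the summand $S$ generates the sheaf associated to $\Gamma_z$. These sheaves are therefore the structure sheaves of a flat family of subschemes $C_z\subset\PP^4$, with $C_{z_0}=C$. Shrink $U$ so that all $C_z$ are good. Depth $2$ gives $\Gamma_z=\bigoplus_nH^0(\sO_{C_z}(n))$. Thus \eqref{family} is a resolution \eqref{res} for $C_z$, with cubic $h_z$. The matrix $Q_z$ drops rank along $C_z$ and $B_zQ_z=f_z$, so $f_z$ vanishes on $C_z$. After rescaling the generator of the summand $S(-3)$, we have $h_z=f_z$. So $z$ belongs to $C_z$.
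\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z^\circ\subset Z$ be the $G$-stable set of factorizations that belong to good curves. By Theorem \ref{corr} and Proposition \ref{open}, it is open and
$$
\pi\colon Z^\circ\to\sW,\qquad z\mapsto(C_z,\sO_{C_z}(1))
$$
is a well-defined morphism. Two good curves give the same point of $\sW$ exactly when they are projectively equivalent. So by Theorem \ref{corr}, the nonempty fibres of $\pi$ are the $G$-orbits in $Z^\circ$.

By Theorem \ref{good} below, the image of $\pi$ contains a dense open subset of the component $\Mt$. Hence $Z$ has an irreducible component $Z_0$ such that $\pi$ maps $Z_0\cap Z^\circ$ dominantly to $\Mt$. As $Z_0$ is $G$-stable, the nonempty fibres of this map are again single orbits. In characteristic zero, a rational function that is constant on the general fibres of a dominant morphism comes from the base. Therefore $\CC(Z_0)^G=\CC(\Mt)$.
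\end{proof}

\section{Construction}\label{construction}

The following statement contains Theorem \ref{cubic} and completes the proof of Theorem \ref{main}.

\begin{theorem}\label{good}
For a general point $(C,L)\in\Mt$, the series $|L|$ embeds $C$ as a good curve.
\end{theorem}

\begin{proof}
A general curve has no linear series with negative Brill--Noether number \cite{GH}, and all its Petri maps are injective \cite{G}. In genus $15$, a $g^3_{14}$ has Brill--Noether number $-1$. So if $C$ is general and $L\in W^4_{16}(C)$, then $h^0(L(-p-q))\le3$ for all $p,q\in C$. Hence $h^0(L)=5$ and $L$ is very ample. Its Petri map is an injection between spaces of dimension $15$. It remains to count cubics.

\emph{Six points.} Let $p_0,\dots,p_4$ be the coordinate points and $p_5=(1:\dots:1)$. The cubic forms singular at $p_0,\dots,p_4$ are the forms $\sum_I\lambda_Ix_I$, where $I$ runs over the ten triples in $\{0,\dots,4\}$ and $x_I=\prod_{i\in I}x_i$. Such a form is singular at $p_5$ if and only if $\sum_{I\ni i}\lambda_I=0$ for all $i$. These five equations are independent: if $\mu_i+\mu_j+\mu_k=0$ for all triples, then all $\mu_i$ are equal, hence zero. So the space $V$ of cubic forms singular at all six points has dimension $5$.

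\emph{Four quartics.} For distinct $a_0,\dots,a_4\in\CC^*$, the rational normal quartic
$$
t\longmapsto\Bigl(\frac1{t-a_0}:\dots:\frac1{t-a_4}\Bigr)
$$
passes through $p_j$ at $t=a_j$ for $j\le4$, and through $p_5$ at $t=\infty$. Its tangent vector at $p_j$ is $(1/(a_j-a_i))_{i\ne j}$ in the chart $x_j=1$. At $p_5$ it is $(a_i-a_0)_{i\ne0}$ in the chart $x_0=1$. For general $a$, each of these is a general vector of $\CC^4$, and the point with $t=0$ is a general point of $\PP^4$.

Let $R_1,\dots,R_4$ be four general such quartics. Their tangent vectors span the tangent space of $\PP^4$ at each of the six points. So a cubic form vanishing on all four curves lies in $V$. Their four points with $t=0$ impose independent conditions on $V$. Hence $R_1\cup\dots\cup R_4$ lies on at most one cubic.

\emph{Smoothing.} Take the disjoint union of $R_1,\dots,R_4$ and six further copies $\ell_0,\dots,\ell_5$ of $\PP^1$. Glue the point $p_j$ of each $R_i$ to $\ell_j$, using four distinct points of $\ell_j$. The result is a stable curve $Y$ with $10$ rational components and $24$ nodes, of genus $24-10+1=15$. Let $u\colon Y\to\PP^4$ be the map of degree $16$ that embeds each $R_i$ and contracts $\ell_j$ to $p_j$. The Euler sequence gives $T_{\PP^4}|_{R_i}\cong\sO_{\PP^1}(5)^4$, and $R_i$ carries six nodes. Restriction to the $\ell_j$ thus yields an exact sequence
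$$
0\to\bigoplus_{i=1}^4\sO_{\PP^1}(-1)^4\to u^*T_{\PP^4}\to\bigoplus_{j=0}^5\sO_{\ell_j}^4\to0 .
$$
Therefore $H^1(Y,u^*T_{\PP^4})=0$.

The curve $Y$ is a fibre of a flat projective family, over an irreducible base, whose smooth fibres dominate $\sM_{15}$ \cite{DM}. The vanishing of $H^1$ implies that the scheme of maps from the fibres to $\PP^4$ is smooth over the base at $u$ \cite[Sections I.2 and II.1]{K}. So $u$ deforms to a map $v\colon C\to\PP^4$ of degree $16$ from a general curve $C$. By semicontinuity, $v(C)$ lies on at most one cubic. In particular it spans $\PP^4$, so $L=v^*\sO(1)\in W^4_{16}(C)$. By the first paragraph, $v$ is the embedding by $|L|$ and $v(C)$ is good. As $C$ is general, $(C,L)$ lies on the unique dominating component $\Mt$. Since goodness is open, the theorem follows.
\end{proof}

\end{document}
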